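\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Cay}{Cay}

\title{Hamiltonian cycles in circulant digraphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $S\subseteq\Z_n\setminus\{0\}$, the circulant digraph $\Cay(\Z_n;S)$ has an arc from $x$ to $x+s$ for each $s\in S$. Locke and Witte found infinitely many connected circulant digraphs of outdegree three with no directed Hamiltonian cycle, all of even order, and asked whether there is an example of odd order. We prove that there is none: every connected circulant digraph of odd order and outdegree at least three is Hamiltonian.
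\bigskip

\noindent{\bf Key words:} Circulant digraph; Cayley digraph; Hamiltonian cycle; Cycle cover; Cycle joining
\end{abstract}

\section{Introduction}

For a finite abelian group $A$ and a set $S\subseteq A\setminus\{0\}$, the Cayley digraph $\Cay(A;S)$ has vertex set $A$ and arcs $x\to x+s$ for $x\in A$ and $s\in S$. It has outdegree $|S|$, and it is connected exactly when $S$ generates $A$. It is \emph{circulant} if $A$ is cyclic. All cycles in this paper are directed.

Rankin \cite{Rankin} settled the case of outdegree two. A connected digraph $\Cay(\Z_n;\{a,b\})$ is Hamiltonian if and only if there are integers $i,j\geq0$ with
\begin{equation}\label{eq:rankin}
 i+j=\gcd(ia+jb,n)=\gcd(a-b,n).
\end{equation}
For example, $\Cay(\Z_{15};\{3,5\})$ is not Hamiltonian. Curran and Witte \cite{CW} proved that a Cartesian product of three or more directed cycles is Hamiltonian. They conjectured the same for every irredundant generating set with at least three elements. Witte \cite{Witte} proved that connected Cayley digraphs of prime-power order are Hamiltonian.

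Three generators do not always suffice. Locke and Witte \cite{LW} constructed two infinite families of connected non-Hamiltonian circulant digraphs of outdegree three, which include $\Cay(\Z_{12};\{3,4,6\})$. All their examples have even order, and they asked whether there is an example of odd order, or one of outdegree at least four. Morris, Morris and Webb \cite{MMW} later dealt with the sets $S=\{2,3,c\}$. Recent work concerns arc-disjoint Hamiltonian paths in abelian Cayley digraphs \cite{Park} and long cycles in vertex-transitive digraphs \cite{BHMSY,LM}. See \cite{WG} for background.

These results leave the question about odd order open. We settle it with no restriction on the generating set.

\begin{theorem}\label{thm:main}
Let $n$ be odd, and let $S\subseteq\Z_n\setminus\{0\}$ generate $\Z_n$. If $|S|\geq3$, then $\Cay(\Z_n;S)$ has a Hamiltonian cycle.
\end{theorem}

The method comes from the work of Guo, Duan and Xue \cite{GDX} on the permutation digraphs $P(n,n-2)$. They start from a cycle cover and exchange successors three at a time. The available exchanges are the edges of a $3$-uniform hypergraph on the cycles, and a loose hypertree merges all the cycles that it spans. Exchanges of three arcs also occur in \cite{LW}, and a similar use of hypertrees occurs in \cite{Holroyd}.

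In an abelian group, any three generators give such exchanges. However, the three arcs need not lie on three different cycles, and we have little control over the cycles. We therefore replace the hypertree by a local condition on how the exchanges are linked. Under this condition the only obstruction to merging is the parity of the number of cycles. The proof uses the interlacing argument for Euler tours that goes back to Kotzig \cite{Kotzig} and has an analogue in the theory of maximum genus \cite{Xuong}. Our use of primitive lattice points follows Curran and Witte \cite{CW}.

Section~2 collects facts about parity and about the relations between two generators. Section~3 proves the merging theorem and applies it to the cosets of one generator. This leaves a short list of congruence patterns modulo two primes, which are treated in Section~4.

\section{Preliminaries}

From now on, $A$ is cyclic of odd order and $S\subseteq A\setminus\{0\}$ generates $A$. Permutations are composed from right to left. A \emph{cycle cover} is a permutation $f$ of $A$ with $f(x)-x\in S$ for all $x$. We say that $x$ \emph{travels by} $f(x)-x$. A word over $S$ describes a walk from a given starting point.

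\begin{lemma}\label{lem:parity}
Let $f$ be a permutation of $A$ and let $s\in A$.
\begin{enumerate}
\item[\rm(i)] The number of cycles of $f$ is odd if and only if $x\mapsto f(x)-s$ is an even permutation.
\item[\rm(ii)] If $f$ commutes with the translations by a subgroup $N$, then each cycle of the induced permutation of $A/N$ is the image of an odd number of cycles of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|A|$ is odd, $f$ has an odd number of cycles exactly when it is even. Translations have odd order and so are even. This gives (i). In (ii), the group $N$ has odd order and permutes the cycles in question transitively.
\end{proof}

Let $Q$ be a cyclic group of odd order $k$ generated by $b$ and $c$. A \emph{relation} is a pair $(x,y)\in\Z^2$ with $xb+yc=0$, and its \emph{length} is $x+y$. The relations form a lattice $L$ of index $k$ in $\Z^2$. A relation is \emph{positive} if $x,y\geq1$, and \emph{primitive} if it belongs to a basis of $L$.

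\begin{lemma}\label{lem:strip}
Let $(x,y)$ be a primitive positive relation. Put $\varphi(i,j)=jx-iy$ and $g=\gcd(x,y)$.
\begin{enumerate}
\item[\rm(i)] The rule $\psi(ib+jc)=\varphi(i,j)\bmod k$ defines a homomorphism $\psi:Q\to\Z_k$. The number $g$ divides $k$, the image of $\psi$ is $g\Z_k$, and the kernel has order $g$.
\item[\rm(ii)] The strip $0\leq\varphi<k$ in $\Z^2$, taken modulo $\Z(x,y)$, is mapped bijectively onto $Q$ by $(i,j)\mapsto ib+jc$.
\item[\rm(iii)] For each integer $\alpha$, the points with $\alpha\leq\varphi<\alpha+x+y$ form a path with steps $(1,0)$ and $(0,1)$, invariant under translation by $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(x,y)$ and $e$ form a basis of $L$, then $\varphi(e)$ is their determinant, which is $\pm k$. Together with $\varphi(\Z^2)=g\Z$, this gives (i) and (ii). On a line $i+j=\mathrm{const}$ the values of $\varphi$ form a progression with difference $x+y$, so the set in (iii) has one point on each such line. The two steps change $\varphi$ by $-y$ and $x$, and exactly one of them stays in the set.
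\end{proof}

\begin{lemma}\label{lem:lattice}
Suppose that $k>1$ and that each of $b$, $c$, $b+c$, $b-c$ generates $Q$. Then there is a primitive positive relation whose length is odd and lies between $k/2$ and $k$.
\end{lemma}

\begin{proof}
The hypothesis implies $3\nmid k$. Call a relation \emph{small} if it is positive and has length less than $k$. For $0<N<k$, the equation $x(b-c)=-Nc$ gives a relation $(x,y)$ with $0<x,y<k$ and $x+y\equiv N\pmod k$. Either it has length $N$, or $(k-x,k-y)$ has length $k-N$. So one of $N$ and $k-N$ is the length of a small relation.

No positive relation has length $1$ or $2$. Hence there is a small relation of length $k-2$. If $k=5$ or $7$, this length is prime, so the relation is primitive and we are done. Let $k\geq11$. We use two observations.

(a) It suffices to find a basis $e,e'$ of small relations in which $e$ has even length less than $k/2$. Indeed, $e'$ then has odd length, because $(k,0)\in L$. So $e'+ie$ is as required for a suitable $i\geq0$.

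(b) Let $e$ and $e''$ be nonparallel small relations with $e$ primitive. In the triangle with vertices $0,e,e''$, choose a relation $e'$ off the line $\mathbb Re$ and as close to it as possible. Then $e,e'$ is a basis, and $e'$ is positive and no longer than the longer of $e$ and $e''$.

A small relation of length $4$ is primitive and is not parallel to the one of length $k-2$. If one exists, (b) and (a) finish the proof. Otherwise there is a small relation of length $k-4$.

We may assume that the relations of lengths $k-2$ and $k-4$ are both imprimitive. Their lengths are odd and coprime, so they are multiples of two nonparallel primitive relations shorter than $k/3$. By (b), there is a positive basis $e,e'$ with both lengths less than $k/3$. If one length is even, apply (a). Otherwise $e+e'$ has even length. If this length is less than $k/2$, apply (a) to $e+e'$ and $e$. If it is greater than $k/2$, take $2e+e'$.
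\end{proof}

\section{Cycle covers and switches}

Fix distinct $a,b,c\in S$. For $t\in A$ put $P_t=\{t+a,t+b,t+c\}$. A cycle cover $f$ is \emph{switchable at $t$} if $t+a,t+b,t+c$ travel respectively by
\[
 b,c,a\quad\text{(type I)}\qquad\text{or}\qquad c,a,b\quad\text{(type II)}.
\]
In both cases
\begin{equation}\label{eq:heads}
 f(P_t)=\{t+a+b,\ t+b+c,\ t+c+a\}.
\end{equation}
Changing the type therefore gives another cycle cover. It has the form $f\rho_t$, where $\rho_t$ is a $3$-cycle on $P_t$.

A set $T\subseteq A$ is \emph{admissible} for $f$ if $f$ is switchable at each $t\in T$ and the sets $P_t$, $t\in T$, are pairwise disjoint. For $U\subseteq T$, write $P_U=\bigcup_{t\in U}P_t$.

\begin{definition}
Let $T$ be admissible and let $U,U'\subseteq T$ be disjoint. A \emph{link} from $U$ to $U'$ is a path $x,f(x),\ldots,f^j(x)$ that starts in $P_U$, ends in $P_{U'}$, and has no interior vertex in $P_T$. The \emph{tight} subsets of $T$ are defined recursively. Singletons are tight, and if $U$ and $U'$ are disjoint tight sets with two links from $U$ to $U'$, then $U\cup U'$ is tight.
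\end{definition}

\begin{lemma}\label{lem:two}
Let $\sigma$ be a permutation of a disjoint union $X\cup Y$ that has an odd number of cycles and maps at least two points of $X$ into $Y$. Then $\sigma g_Xg_Y$ is a single cycle for some even permutations $g_X$ of $X$ and $g_Y$ of $Y$.
\end{lemma}

\begin{proof}
Choose $g_X$ and $g_Y$, of either parity, so that $h=\sigma g_Xg_Y$ has as few cycles as possible. A transposition of points on different cycles merges those cycles. Hence $X$ lies in one cycle of $h$, and so does $Y$. Like $\sigma$, the permutation $h$ maps two points $x_1,x_2\in X$ to points $y_1,y_2\in Y$. Thus $h$ is a single cycle.

Since $h$ and $\sigma$ have the same sign, $g_X$ and $g_Y$ have the same parity. Suppose that both are odd. The permutation $h\,(x_1\,x_2)$ has two cycles, one through $y_1$ and the other through $y_2$. So $h\,(x_1\,x_2)(y_1\,y_2)$ is a single cycle, and its factors on $X$ and on $Y$ are even.
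\end{proof}

\begin{theorem}\label{thm:merge}
Let $f$ be a cycle cover with an odd number of cycles. Suppose that $T$ is admissible and tight, and that every cycle of $f$ meets $P_T$. Then switching at some subset of $T$ gives a Hamiltonian cycle.
\end{theorem}

\begin{proof}
Call a partition of $T$ \emph{good} if $fg$ is a single cycle for some product $g$ of even permutations of the sets $P_U$, one for each part $U$. The partition $\{T\}$ is good. To see this, choose one point of $P_T$ on each cycle, and let $g$ permute these points cyclically.

Suppose that a good partition has a part $U=U'\cup U''$ with two links from $U'$ to $U''$. Write $g=g'g_U$, where $g_U$ is the factor on $P_U$, and put $f'=fg'$. Then $f'$ has an odd number of cycles. All of them meet $P_U$, because $f'g_U$ is a single cycle. The two links are also paths of $f'$. So Lemma~\ref{lem:two} applies to the first-return permutation of $f'$ on $P_{U'}\cup P_{U''}$. It shows that the partition remains good when $U$ is split into $U'$ and $U''$.

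Since $T$ is tight, repeated splitting shows that the partition into singletons is good. Thus $h=f\prod_{t\in T}\rho_t^{\varepsilon_t}$ is a single cycle for some $\varepsilon_t\in\{0,1,2\}$.

It remains to remove the exponents $2$. The first-return permutation of $h$ on $P_t$ is $\rho_t$ or $\rho_t^{-1}$. Hence one of $h\rho_t$ and $h\rho_t^{-1}$ is again a single cycle. In this way each exponent $2$ can be replaced in turn by $0$ or $1$.
\end{proof}

If $t$ and $t+s$ lie in $T$, where $s\in\{a,b,c\}$, then two of the points in \eqref{eq:heads} belong to $P_{t+s}$. So there are two links from $\{t\}$ to $\{t+s\}$. Call $T$ \emph{connected} if any two of its points are joined within $T$ by steps $\pm a,\pm b,\pm c$. Adding one point at a time gives the following statement.

\begin{corollary}\label{cor:connected}
A connected admissible set is tight.
\end{corollary}

In the first application, $T$ lies in the subgroup generated by one element of $S$. The cycle cover comes from a pair of closed walks in the quotient.

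\begin{definition}
Let a family of letters generate a group $Q$. The \emph{content} of a word records how often each letter occurs. A \emph{net} of length $N$ is a pair of words of length $N$ that have the same content and have sum $0$ in $Q$, with the following property. The set of contents of their prefixes of lengths $0,\ldots,N-1$ is mapped bijectively onto $Q$ by taking sums.

A net is \emph{branched} if there are a word $V$ and distinct letters $b,c$ such that one word of the net begins with $Vbc$ and the other begins with $Vc$.
\end{definition}

Moving a common prefix of the two words to their ends gives another net.

\begin{proposition}\label{prop:net}
Let $a\in S$ and $K=\la a\ra$. If $A/K$ has a branched net of odd length with letters in $S\setminus\{a\}$, then $\Cay(A;S)$ is Hamiltonian.
\end{proposition}

\begin{proof}
We may assume that the net consists of a word $bcW$ and a word $W'$ beginning with $c$, both of length $N$. Assign the word $W'$ to $0\in K$, and the word $cbW$ to every other $y\in K$. Let $v_i(y)\in A$ be the sum of the first $i$ letters of the word assigned to $y$, and put
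\[
 z_i(y)=y+v_i(y)-ia\qquad(0\leq i\leq N).
\]
Then $z_N(y)=z_0(y+h)$ for a fixed $h\in K$.

The proper prefixes of the assigned words have exactly the contents that occur in the net, except that of the single letter $b$. Consequently the points $z_i(y)$ with $i<N$ are distinct. The coset $b+K$ contains none of them. Every other coset of $K$ contains some of them, all with the same index $i$.

Let $\gamma$ map $z_i(y)$ to $z_{i+1}(y)$ for $0\leq i<N$ and fix all other points. Put $f(x)=\gamma(x)+a$. Then $z_i(y)$ travels by the $(i+1)$st letter of its word, and all other points travel by $a$. So $f$ is a cycle cover. The permutation $\gamma$ moves $N|K|$ points, in $|K:\la h\ra|$ cycles. Both numbers are odd, so $\gamma$ is even. By Lemma~\ref{lem:parity}, $f$ has an odd number of cycles.

Let $T=K\setminus\{-a\}$. For $t=y-a\in T$, the point $t+a=z_0(y)$ travels by $c$, the point $t+b$ travels by $a$, and the point $t+c=z_1(y)$ travels by $b$. Hence $T$ is admissible. It is connected by steps $a$.

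The cycle $b+K$ meets $P_T$. Along any other cycle, the index $i$ of the current coset increases by $1$ modulo $N$ whenever the coset changes. So the cycle contains a point $y\in K$. If $y\neq0$, then $y\in P_T$, while $f(0)=c\in P_0$. Now apply Corollary~\ref{cor:connected} and Theorem~\ref{thm:merge}.
\end{proof}

We need two sources of nets.

\begin{lemma}\label{lem:net-strip}
Under the hypotheses of Lemma~\ref{lem:lattice}, the group $Q$ has a branched net of odd length with letters $b,c$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be the relation given by Lemma~\ref{lem:lattice}, and put $N=x+y$. By Lemma~\ref{lem:strip}, the sets $0\leq\varphi<N$ and $k-N\leq\varphi<k$ are paths with $N$ points per period. Their union is the strip $0\leq\varphi<k$, which has $k$ points per period. Since $N<k<2N$, the paths meet but do not coincide.

Choose a common point $z$ at which they separate. Reading one period of each path from $z$ gives a net. The value of $\varphi$ at $z+(1,1)$ lies between its values at $z+(1,0)$ and $z+(0,1)$. So $z+(1,1)$ lies on one of the paths, and the net is branched.
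\end{proof}

\begin{lemma}\label{lem:net-irred}
If a cyclic group $Q$ of odd order is generated irredundantly by at least two letters, then it has a branched net of odd length.
\end{lemma}

\begin{proof}
Omitting one letter leaves a proper subgroup, and the indices of these subgroups are pairwise coprime. So for some letter $c$ the index $m$ is at least $5$. The pair $(c^m,c^m)$ is a net for the quotient of $Q$ by all the other letters. We restore those letters one at a time. Before each step, the two words have length at least five and agree in their first four letters.

Let $\widehat Q\to Q'$ be one step, with kernel $\la b\ra$ of order $k$. By irredundancy, $k\geq3$. Let $(s_1\cdots s_N,\ s'_1\cdots s'_N)$ be the net for $Q'$. Choose integers $0\leq l_1,\ldots,l_4\leq k-1$ with $l_i+l_{i+1}\leq k$, and put $l_i=0$ for all other $i$. Consider the words
\[
 \prod_{i=1}^N b^{\,k-1-l_{i-1}}s_i
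 \qquad\text{and}\qquad
 \prod_{i=1}^N b^{\,k-1-l_i}s'_i .
\]
They have the same content, and length $Nk-F$, where $F=l_1+\cdots+l_4$.

An old prefix content of length $i$ gives rise to a row of $k$ contents with consecutive numbers of $b$'s, starting from $\sum_{j=1}^i(k-1-l_j)$. This row maps bijectively onto a coset of $\la b\ra$. Over its own $i$th prefix, the first word visits the last $k-l_i$ members of the row, and the second visits the first $k-l_{i+1}$ members. For $i\leq4$ the two rows coincide and are covered jointly. For $i>4$ each word covers its whole row. So the new words form a net as soon as their sum in $\widehat Q$ is zero, and this prescribes $F$ modulo $k$.

In every step but the last, take $l_1=l_2=l_3=0$ and choose $l_4$ as required. The new words agree in at least $3k$ initial letters.

In the last step, take $(l_1,l_2,l_3,l_4)\leq(k-1,1,k-1,1)$ coordinatewise. This allows every $F$ with $1\leq F\leq2k$. Two of these values lie in the prescribed class, and one of them makes $Nk-F$ odd. Let $i$ be least with $l_i\geq1$. Where the words first differ, they continue with $b^{l_i}s_i$ and $s_ib^{k-1-l_{i+1}}$. If $l_i=1$, the first continues with $bs_i$. If $l_i\geq2$, then $l_{i+1}\leq k-2$ and the second continues with $s_ib$. So the net is branched.
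\end{proof}

\section{Proof of the main theorem}

Until the final proof, $S=\{a,b,c\}$ has three elements. The letters $p$ and $q$ denote distinct primes dividing $|A|$, and congruences modulo $p$ are equalities in $A/pA$. We first treat the case where two generators agree modulo both primes.

\begin{lemma}\label{lem:layers}
Let $B=\la a,b\ra$ have order $k$ and index $m\geq3$. Suppose that $a$ and $b$ satisfy a primitive positive relation of length $\delta\leq k/2$, and put $M=mk-(m+2)\delta$. If $M\geq2k$, or if $\delta$ is even and $M\geq k$, then $\Cay(A;S)$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let the relation be $xa+yb=0$, and take $\psi:B\to\Z_k$ and $g$ from Lemma~\ref{lem:strip}. Thus $\psi(a)=-y$ and $\psi(b)=x$. Choose multiples $e_0,\ldots,e_{m-1}$ of $g$ in $[0,k-\delta]$ with $e_0\geq\delta$ and $e_1\leq k-2\delta$. Their sum $E$ can be any multiple of $g$ in $[\delta,\delta+M]$. By hypothesis, we can therefore arrange that
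\begin{equation}\label{eq:E}
 E\equiv\psi(mc)-mx\pmod k
 \qquad\text{and}\qquad \delta E\text{ is even}.
\end{equation}
The congruence allows us to choose points $o_i\in B+ic$, $i\in\Z_m$, with $\psi(o_{i-1}+c-o_i)=x+e_i$ for all $i$. On the \emph{layer} $B+ic$, use the coordinate $\psi_i(z)=\psi(z-o_i)\in[0,k)$. Let $z$ travel by
\[
 c\ \text{ if }\psi_i(z)\in[0,\delta),\qquad
 a\ \text{ if }\psi_i(z)\in[\delta,\delta+e_i),\qquad
 b\ \text{ if }\psi_i(z)\in[\delta+e_i,k).
\]
The arcs labelled $a$, $c$ and $b$ that end in layer $i$ then cover the consecutive intervals
\[
 [x,\,x+e_i),\qquad[x+e_i,\,x+e_i+\delta),\qquad[x+e_i+\delta,\,x+k)
\]
modulo $k$. So this rule defines a cycle cover $f$.

Let $Z$ be the set of points of layer $0$ that travel by $c$. Steps $a$ lower the coordinate by $y$, and steps $b$ raise it by $x$. Neither can jump over $[0,\delta)$. Hence every cycle leaves each layer that it enters, and so meets $Z$.

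Put $T=Z-a$, which is connected by Lemma~\ref{lem:strip}(iii). For $t\in T$, the point $t+a$ travels by $c$. Moreover,
\[
 \psi_0(t+b)\in[\delta,2\delta),\qquad
 \psi_1(t+c)\in[\delta+e_1,2\delta+e_1).
\]
By the bounds on $e_0$ and $e_1$, the point $t+b$ travels by $a$ and the point $t+c$ travels by $b$. So $T$ is admissible, and $Z\subseteq P_T$.

Finally, consider $\gamma(z)=f(z)-b$, which moves $m\delta+E$ points. It lowers the coordinate by $\delta$ on the points that travel by $a$. It adds $e_i$ to the coordinate when it passes into layer $i$. Thus every nontrivial cycle of $\gamma$ meets $Z$, and the first return to $Z$ adds $E$ to $\psi_0$ modulo $\delta$. This rotation has $\gcd(E,\delta)/g$ orbits on the multiples of $g$ in $[0,\delta)$.

Apply Lemma~\ref{lem:parity}(ii) with $N=\ker\psi$. As $g$ is odd, the number of nontrivial cycles of $\gamma$ has the parity of $\gcd(E,\delta)$. As $m$ is odd,
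\[
 \operatorname{sgn}\gamma=(-1)^{m\delta+E-\gcd(E,\delta)}=(-1)^{\delta E}=1.
\]
So $f$ has an odd number of cycles, and Theorem~\ref{thm:merge} applies.
\end{proof}

\begin{proposition}\label{prop:equal}
If $a\equiv b\equiv0\pmod p$, $c\equiv0\pmod q$ and $a\equiv b\pmod q$, then $\Cay(A;S)$ is Hamiltonian.
\end{proposition}

\begin{proof}
Keep the notation $B,k,m$. Let $d\geq3$ be the order of $u=b-a$, and put $D=k/d$. Then $p\mid m$ and $q\mid D$.

For each $j\geq1$ we have $jDa\in\la u\ra$, so $jDa+yu=0$ for some $1\leq y\leq d$. This gives a relation $(jD-y,y)$ of length $jk/d$, which is positive if $jD>y$. A positive relation is either primitive or a multiple of a primitive positive relation at most half as long.

\emph{Case 1: $m\geq5$.} Lemma~\ref{lem:layers} applies if $\delta\leq3k/7$, and also if $\delta$ is even and $\delta\leq k/2$. If $d\neq3,7$, take an even $j$ with $d/3<j\leq d/2$. For $d=5,9,11$ this is $j=2,4,4$, and for $d\geq13$ the interval is longer than $2$. If $d=7$, take $j=3$. In these cases $jD>d\geq y$.

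If $d=3$, take $j=1$. The relation is positive unless $D=y=3$. But that would give $3a=0$ in the cyclic group $B$ of order $9$. Then $a\in\la u\ra$, which is impossible.

\emph{Case 2: $m=3$ and $d\geq5$.} Now $D\geq5$. Lemma~\ref{lem:layers} applies if $\delta\leq k/5$, and also if $\delta$ is even and $\delta\leq2k/5$. Take an even $j$ with $d/5<j\leq2d/5$.

\emph{Case 3: $m=d=3$.} Here $c\not\equiv0\pmod3$, so $K=\la c\ra$ contains $u$. Write $|K|=3w$ and $l=|A:K|$. Then $l\geq q\geq5$. Interchanging $a$ and $b$ if necessary, assume that $u=wc$.

Choose $e_0=w$, $e_1=0$ and $e_2,\ldots,e_{l-1}\in[0,w]$ so that $la+\sum_i(e_i-1)c=0$. This is possible because $(l-2)w\geq3w$. Put $o_0=0$ and $o_{i+1}=o_i+a+(e_i-1)c$, so that $o_l=o_0$. The cosets $o_i+K$, $0\leq i<l$, partition $A$. Let $o_i+jc$ travel by $b$ for $0\leq j<e_i$, by $a$ for $e_i\leq j<w$, and by $c$ for $w\leq j<3w$.

Call the points with $0\leq j<w$ \emph{exits}. The exits in $o_i+K$ are mapped onto the points $o_{i+1}+jc$ with $1\leq j\leq w$. So we have a cycle cover, and each of its cycles contains an exit in $K$. The exits form a transversal of $\la u\ra$ in $A$. The next exit after an exit $z$ is congruent to $z+a$ modulo $\la u\ra$. Hence the cover has $|A:B|=3$ cycles.

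Let $T=\{(j-1)c:0\leq j<w\}$. For $t=(j-1)c\in T$, the point $t+a=o_1+(j-w)c$ travels by $c$, the point $t+b=o_1+jc$ travels by $a$, and the point $t+c=jc$ travels by $b$. So $T$ is admissible and connected, and $P_T$ contains all exits in $K$. Theorem~\ref{thm:merge} applies.
\end{proof}

In the remaining cases we pass to a quotient in which the generators satisfy a short relation. There we construct a Hamiltonian cycle explicitly, and then we merge its lifts.

\begin{lemma}\label{lem:lift}
Let $r\in A$, and suppose that $a,b,c$ are distinct and nonzero in $\bar A=A/\la r\ra$. Let $f$ be the lift to $A$ of a Hamiltonian cycle $\bar f$ of $\Cay(\bar A;S)$. Let $U=\{t,t+s\}$, where $s\in S$, and suppose that the image of $U$ is admissible for $\bar f$. Then $T=U+\la r\ra$ is admissible for $f$. If $r=0$, or if there are two links from $U$ to $U+r$, then $\Cay(A;S)$ is Hamiltonian.
\end{lemma}

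\begin{proof}
Admissibility passes to the lift, and the case $r=0$ is trivial. Every cycle of $f$ projects onto $\bar f$, so it meets $P_T$. The number of cycles is odd by Lemma~\ref{lem:parity}(ii). Each set $U+jr$ is tight, and by translation there are two links from it to $U+(j+1)r$. Hence $T$ is tight, and Theorem~\ref{thm:merge} applies.
\end{proof}

In the next two proofs, $k$ is the order of $a$ in $\bar A$, and $m$ is the index of $\la a\ra$ in $\bar A$. We write $(i,j)$ for $ia+jc\in\bar A$, and call this position $i$ of \emph{row} $j$. The rows are the $m$ cosets of $\la a\ra$, and $mc\in\la a\ra$.

\begin{proposition}\label{prop:inverse}
If $a\equiv b\equiv0\pmod p$, $c\equiv0\pmod q$ and $a\equiv-b\pmod q$, then $\Cay(A;S)$ is Hamiltonian.
\end{proposition}

\begin{proof}
Take $r=a+b$. Then $b=(-1,0)$ in $\bar A$, and $p\mid m$ and $q\mid k$.

Suppose first that $k\geq5$. For $1\leq d\leq k-1$, a row is covered by two paths: $a^{d-1}$ from position $e+1$ to position $e+d$, and $b^{k-1-d}$ from position $e$ to position $e+d+1$. Continue both by $c$ and repeat, using the parameter $d_j$ in row $j$. Require $d_0\leq k-3$ and $d_1\geq3$. The sum $d_0+d_1+d_2$ still takes $3k-9\geq k$ consecutive values, so we can arrange $mc+\sum_jd_ja=0$. The paths then close up. Each row interchanges the left path and the right path, and $m$ is odd. So we obtain a Hamiltonian cycle.

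Translate it so that the paths leave row $0$ at positions $0$ and $1$. Then $(2,0)$ and $(3,0)$ travel by $b$, while $(1,1)$ and $(2,1)$ travel by $a$. Hence $\{t,t+a\}$ is admissible for $t=(1,0)$. In $A$ we have $(t+a)+b=t+r$, which gives two links from $\{t+a\}$ to $\{t+r\}$. Lemma~\ref{lem:lift} applies.

Now let $k=3$, so that $m\geq5$. Each of the words $a^2c$ and $b^2c$ covers a row, and their sums are $c-a$ and $c+a$. Start at $(1,0)$ with $b^2c\,a^2c\,b^2c$. There are at least two further rows, so their words can be chosen to close the cycle.

For $t=(0,0)$, this cycle is switchable of type I at $t$ and of type II at $t+c$, and $\{t,t+c\}$ is admissible. By \eqref{eq:heads}, one point of $P_{t+c}$ is mapped to $t+r+c\in P_{t+r}$. One point of $P_t$ is mapped to $t+r$, which lies outside $P_T$ and has its successor in $P_{t+r}$. These are the two links required by Lemma~\ref{lem:lift}.
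\end{proof}

\begin{proposition}\label{prop:triangle}
Let $p,q\geq5$. Suppose that $a\equiv0$ and $b\equiv\pm c$ modulo $p$, and that $c\equiv0$ and $b\equiv\pm a$ modulo $q$. Then $\Cay(A;S)$ is Hamiltonian.
\end{proposition}

\begin{proof}
One of the elements $r=b\pm a\pm c$ vanishes modulo both $p$ and $q$. In $\bar A=A/\la r\ra$ the three generators are distinct and nonzero. Each of $a$ and $c$ generates a subgroup whose order and index are at least $5$.

\emph{Case 1: $r\neq a+b+c$.} After changing the sign of $r$ and renaming the generators if necessary, we have $r=b+c-a$. Then $b=(1,-1)$ in $\bar A$. Either $m\geq5$, or both $b$ and $c$ generate subgroups of $\bar A$ of order and index at least $5$.

By \eqref{eq:heads}, $f(P_t)$ contains $t+b+c=(t+r)+a\in P_{t+r}$ whenever $f$ is switchable at $t$. So the two links in Lemma~\ref{lem:lift} exist automatically. We only need a Hamiltonian cycle of the quotient with an admissible pair $\{t,t+a\}$.

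Let $m\geq3$. The word $R=a^{k-1}c$ covers one row and has sum $c-a$. For $0\leq j<k$, the word
\[
 D_j=a^{k-1-j}(cb)^jc\,a^{k-1-j}c
\]
covers two consecutive rows and has sum $2c-(j+2)a$. Choose $0\leq j<k$ with $mc=(m+j)a$. If $j\geq2$, use the Hamiltonian cycle $RD_jR^{m-3}$. If $j\leq1$ and $m\geq5$, use $RD_{k-1}D_{j+1}R^{m-5}$. The case $j\leq1$, $m=3$ does not occur. It would give $3b=0$ or $3b=-a$, so that $b$ would have order $3$ or would generate $\bar A$.

In both cycles, $R$ is followed by a word $D_i$ with $i\geq2$. Put the origin at the start of this word. Then $(-1,0)$ and $(-2,0)$ travel by $c$, the points $(-1,-1)$ and $(-2,-1)$ travel by $a$, and $(-2,1)$ and $(-3,1)$ travel by $b$. So $\{(-3,0),(-2,0)\}$ is admissible.

Let $m=1$. Identify $\bar A$ with $\Z_k$ so that $a=1$, and represent $b$ and $c$ by integers in $[1,k-1]$. They are nonunits, so $b,c\geq3$ and $b+c=k+1$. By symmetry assume that $c<b$. Then $j=b-c$ is even and at least $2$. The word $a^j(cb)^{c-1}c$, started at $0$, is a Hamiltonian cycle. In it the points of $[0,j)$ travel by $a$, those of $[j,b)$ by $c$, and those of $[b,k)$ by $b$. So $\{b-3,b-2\}$ is admissible.

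\emph{Case 2: $r=a+b+c$.} Now $b=(-1,-1)$ in $\bar A$. The hypotheses are symmetric under interchanging $(a,p)$ and $(c,q)$. At most one of $\la a\ra$ and $\la c\ra$ has index divisible by $3$ in $\bar A$. If one does, let it be $\la c\ra$; otherwise let $q>p$. In both cases $3\nmid m$, $m\geq5$ and $k\geq7$.

We cover the rows by three paths that start at three consecutive positions, say $0,1,2$. There are two kinds of block, where $0\leq j\leq k-3$:
\[
\begin{array}{c|ccc|c}
 \text{block}&\text{from }0&\text{from }1&\text{from }2&\text{final positions}\\ \hline
 R&c&c&a^{k-3}c&0,\ 1,\ -1\\
 D_j&(cb)^jc^2&c\,a^{k-3-j}c&a^{k-3-j}c^2&-j,\ -j-2,\ -j-1
\end{array}
\]
The block $R$ covers one row. It shifts the triple of positions by $-1$ and rotates the order of the paths by one place. The block $D_j$ covers two rows. It shifts the triple by $-j-2$ and rotates the order by two places in the same direction.

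Since $2k-7\geq k$, we can choose $j\in[2,k-3]$ and $j'\in[0,k-3]$ with $mc=(m+j+j')a$. The sequence of blocks $RD_jD_{j'}R^{m-5}$ then closes up. Its total rotation is $m\not\equiv0\pmod3$, so it forms a Hamiltonian cycle.

Let $D_j$ start at positions $0,1,2$ of row $0$, and put $t=(-1,0)$. The points $(0,0)$ and $(1,0)$ travel by $c$, the points $(-2,-1)$ and $(-1,-1)$ travel by $a$, and $(-1,1)$ and $(0,1)$ travel by $b$. So $\{t,t+a\}$ is admissible. The points $(-1,0)$ and $(0,-1)$ are not among these six, and both travel by $c$. In $A$ we therefore have two links from $\{t+a\}$ to $\{t+r\}$:
\[
 t+a+c\ \to\ t+r\ \to\ t+r+c,\qquad
 t+a+b\ \to\ t+2a+b\ \to\ t+r+a.
\]
Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $A=\Z_n$, and choose an irredundant generating set $S_0\subseteq S$. If $|S_0|\geq3$, take $a\in S_0$. The other elements of $S_0$ generate $A/\la a\ra$ irredundantly, so Lemma~\ref{lem:net-irred} and Proposition~\ref{prop:net} apply. Otherwise $S_0$ lies in a three-element subset of $S$. We may thus assume that $|S|=3$. We may also assume that no single element of $S$ generates $A$.

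Let $s\in S$, and let $s',s''$ be the other two generators. If $s'$, $s''$ and $s'\pm s''$ all generate $A/\la s\ra$, we are done by Lemma~\ref{lem:net-strip} and Proposition~\ref{prop:net}. So we may assume that for each $s\in S$ there is a prime $p_s\mid n$ such that, modulo $p_s$,
\begin{equation}\label{eq:degenerate}
 s\equiv0,\qquad\text{and}\qquad s'\equiv0\ \text{ or }\ s''\equiv0\ \text{ or }\ s'\equiv\pm s''.
\end{equation}

Suppose that two generators vanish modulo one of these primes, say $p$. Call them $a$ and $b$, and put $q=p_c$. Then $q\neq p$, and we may assume that $a\not\equiv0\pmod q$. By \eqref{eq:degenerate}, $b$ is congruent to $0$, $a$ or $-a$ modulo $q$. In the first case, $a$ and $c$ generate $A/\la b\ra$ irredundantly, so Lemma~\ref{lem:net-irred} and Proposition~\ref{prop:net} apply. The other two cases are Propositions~\ref{prop:equal} and~\ref{prop:inverse}.

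Otherwise only $s$ vanishes modulo $p_s$, for each $s\in S$. The three primes are then distinct, so two of them are at least $5$. Call these $p_a$ and $p_c$. By \eqref{eq:degenerate}, Proposition~\ref{prop:triangle} applies.
\end{proof}

Combined with Rankin's criterion, the theorem determines all Hamiltonian circulant digraphs of odd order.

\begin{corollary}
Let $n\geq3$ be odd and let $S\subseteq\Z_n\setminus\{0\}$ generate $\Z_n$. Then $\Cay(\Z_n;S)$ has no Hamiltonian cycle if and only if $S=\{a,b\}$ has two elements and \eqref{eq:rankin} has no solution in nonnegative integers.
\end{corollary}

The examples of Locke and Witte show that Theorem~\ref{thm:main} fails for even $n$. Their question about outdegree at least four is answered here only for odd $n$.

\begin{thebibliography}{99}

\bibitem{BHMSY}
M. Buci\'c, K. Hendrey, B. Mohar, R. Steiner, L. Yepremyan,
Long cycles in vertex transitive digraphs,
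arXiv:2602.16333 (2026).

\bibitem{CW}
S.J. Curran, D. Witte,
Hamilton paths in Cartesian products of directed cycles,
\emph{Ann. Discrete Math.} 27 (1985) 35--74.

\bibitem{GDX}
J. Guo, M. Duan, J. Xue,
Hamiltonian paths in the permutation digraphs $P(n,n-2)$,
arXiv:2608.15287 (2026).

\bibitem{Holroyd}
A.E. Holroyd,
Perfect snake-in-the-box codes for rank modulation,
arXiv:1602.08073 (2016).

\bibitem{Kotzig}
A. Kotzig,
Eulerian lines in finite $4$-valent graphs and their transformations,
in: \emph{Theory of Graphs} (Tihany, 1966), Academic Press, 1968, 219--230.

\bibitem{LM}
B. Li, A. Methuku,
Long directed cycles in vertex-transitive digraphs,
arXiv:2607.05807 (2026).

\bibitem{LW}
S.C. Locke, D. Witte,
On non-Hamiltonian circulant digraphs of outdegree three,
\emph{J. Graph Theory} 30 (1999) 319--331.

\bibitem{MMW}
D.W. Morris, J. Morris, K. Webb,
Hamiltonian cycles in $(2,3,c)$-circulant digraphs,
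\emph{Discrete Math.} 309 (2009) 5484--5490.

\bibitem{Park}
S. Park,
Two arc-disjoint Hamiltonian paths in finite two-generated abelian Cayley digraphs,
arXiv:2605.27241 (2026).

\bibitem{Rankin}
R.A. Rankin,
A campanological problem in group theory,
\emph{Proc. Cambridge Philos. Soc.} 44 (1948) 17--25.

\bibitem{Witte}
D. Witte,
Cayley digraphs of prime-power order are Hamiltonian,
\emph{J. Combin. Theory Ser. B} 40 (1986) 107--112.

\bibitem{WG}
D. Witte, J.A. Gallian,
A survey: Hamiltonian cycles in Cayley graphs,
\emph{Discrete Math.} 51 (1984) 293--304.

\bibitem{Xuong}
N.H. Xuong,
How to determine the maximum genus of a graph,
\emph{J. Combin. Theory Ser. B} 26 (1979) 217--225.

\end{thebibliography}
\end{document}
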